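\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\alt}{\mathrm{alt}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the realization theorem for projective special complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cort\'es and Hasegawa that the base of an $S^1$-bundle of projective special complex base type, with its c-projective structure, is the $\C^*$-quotient of a conical special complex manifold. The equations defining such a bundle are read as the entries of the curvature of one real connection on a vector bundle over the base. This connection is therefore flat, and the conical special complex structure is obtained by differentiating a tautological section. The proof also covers real dimension two and Mantegazza's construction of projective special K\"ahler manifolds. As an application, we show that one of the defining equations is redundant in real dimension at least four, and a second one in real dimension at least six.
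\end{abstract}

\tableofcontents

\section{Introduction}

Special complex manifolds and their conical and projective versions go back to \cite{ACD}. They retain the complex structure and the flat connection of special K\"ahler geometry, but have no metric. In \cite{CH1}, Cort\'es and Hasegawa show that a projective special complex manifold has a canonical c-projective structure. In \cite{CH2}, they ask which c-projective structures occur in this way and introduce $S^1$-bundles $S\to\bar M$ of projective special complex base (PSCB) type. Their main theorem \cite[Theorem 3.10]{CH2} states that for such a bundle $M=S\times\R^{>0}$ is a conical special complex manifold which induces the given c-projective structure on $\bar M$. It extends a theorem of Mantegazza \cite{M} for K\"ahler manifolds.

The proof in \cite{CH2}, the only one known to us, takes place on $M$. An almost complex structure $J$, a connection $D$ and a tensor $A$ are defined separately on horizontal and vertical vectors. The four identities
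\[
T^D=0,\qquad DJ=0,\qquad R^D=-\tfrac14[A,A],\qquad d^DA=0
\]
are then verified in turn, the third by means of the fundamental equations of an affine submersion. Finally, a correspondence between such pairs $(D,A)$ and special connections is applied.

We prove the same statement (Theorem \ref{main}) without these four verifications. Let $L$ be the complex line bundle associated with $S$. A single computation with $2\times2$ matrices on $\bar M$ shows that the PSCB conditions make a certain real connection on
\[
E=(T\bar M\oplus\C)\otimes L
\]
flat (Lemma \ref{flat}). The derivative of the tautological section over $M=L\setminus\{0\}$ identifies $TM$ with the pullback of $E$. So $M$ acquires $J$, a flat connection $\nabla$ and a vector field $\xi$, for which $\nabla\xi=\Id$ and $\nabla(J\xi)=J$ hold by construction. These two equations imply all the axioms and even provide holomorphic coordinates (Lemma \ref{criterion}). We use no result of \cite{CH1,CH2}, no theory of affine submersions, and not the Newlander--Nirenberg theorem.

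The method has precedents. In the K\"ahler case, the passage between flat bundles on $\bar M$ and special structures on $M$ is the correspondence with variations of Hodge structure of weight three, due to Cort\'es \cite{C} and Freed \cite[Section 4]{Freed}. Mantegazza and Saha \cite[Section 3]{MSa} make it explicit, and the first step of Lemma \ref{criterion} is their Remark 3.4. In c-projective geometry, the tangent bundle of a cone is identified with the pullback of the standard tractor bundle, see \cite{Arm} and \cite[Section 3.2]{CEMN}. The complex linear part of our connection is modelled on the tractor connection. What we add is the observation that the PSCB conditions, with no metric present, are flatness equations for an antilinear deformation of a connection of this kind, and that nothing else needs to be computed.

The same proof gives the two-dimensional case (Theorem \ref{surface}) and the K\"ahler case (Corollary \ref{kaehler}). In the last section, which is not needed for the main theorem, we use the Bianchi identity on $E$ to weaken its hypotheses (Proposition \ref{redundant}).

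\section{Preliminaries}

All objects are smooth, and dimensions and traces are real. The tangent bundle of an almost complex manifold is regarded as a complex vector bundle, so that $iX=JX$. For one-forms $\phi$, $\psi$ whose values are real linear maps that can be composed, we put
\[
(\phi\wedge\psi)_{X,Y}=\phi_X\psi_Y-\phi_Y\psi_X .
\]
Complex-valued forms act by scalar multiplication. A $(1,2)$-tensor $B$ and a $(0,2)$-tensor $k$ are viewed as the one-forms $X\mapsto B_X$ and $X\mapsto k(X,\cdot\,)$. The exterior covariant derivative of a connection $D$ is denoted by $d^D$.

\subsection{Projective special complex manifolds}

We follow the terminology of \cite{ACD,CH2}.

\begin{definition}
A \textsf{conical special complex manifold} $(M,J,\nabla,\xi)$ consists of a complex manifold $(M,J)$, a flat torsion-free connection $\nabla$ with $(\nabla_XJ)Y=(\nabla_YJ)X$, and a vector field $\xi$ without zeros such that $\nabla\xi=\Id$ and $\mathcal L_\xi J=0$. If $\xi-iJ\xi$ generates the action of a holomorphic principal $\C^*$-bundle $\pi:(M,J)\to(\bar M,\bar J)$, then $(\bar M,\bar J)$ is a \textsf{projective special complex manifold}.
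\end{definition}

The condition on the action means that $\xi$ and $J\xi$ are the fundamental vector fields of $1$ and $i$.

\begin{lemma}\label{criterion}
Let $J$ be an almost complex structure on $M$, $\nabla$ a flat connection on $TM$ and $\xi$ a vector field without zeros. If
\begin{equation}\label{euler}
\nabla\xi=\Id,\qquad \nabla(J\xi)=J,
\end{equation}
then $(M,J,\nabla,\xi)$ is a conical special complex manifold, and $\mathcal L_{J\xi}J=0$.
\end{lemma}

\begin{proof}
Since $\nabla$ is flat, applying $d^\nabla$ to \eqref{euler} gives $d^\nabla\Id=0$ and $d^\nabla J=0$. Thus $\nabla$ is torsion-free and $\nabla J$ is symmetric.

Let $V=\xi$ or $V=J\xi$. By \eqref{euler}, $(\nabla_VJ)X=(\nabla_XJ)V=0$, and $\nabla V$ commutes with $J$. Hence $\mathcal L_VJ=\nabla_VJ-[\nabla V,J]=0$.

For a local parallel real one-form $\lambda$, the function $\lambda(\xi)-i\lambda(J\xi)$ has the complex linear differential $\lambda-i\lambda\circ J$. By flatness, every complex linear covector at a given point arises in this way. So holomorphic coordinates can be chosen among these functions, and $J$ is integrable.
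\end{proof}

\subsection{The canonical c-projective structure}

Let $(\bar M,\bar J)$ be a complex manifold of dimension $2n$. A \textsf{c-projective structure} $[\bar D]$ is a class of torsion-free complex connections modulo the changes
\begin{equation}\label{change}
\bar D_XY\ \longmapsto\ \bar D_XY+\beta(X)Y+\beta(Y)X,
\end{equation}
where $\beta$ is a complex linear one-form. For a real $(0,2)$-tensor $k$, let $k^s$ and $k^{\alt}$ be its symmetric and skew-symmetric parts, and let $k_{\bar J}=k(\,\cdot\,,\bar J\,\cdot\,)$. For an endomorphism $Q$ we write
\[
(k\barwedge Q)_{X,Y}Z=k(X,Z)QY-k(Y,Z)QX
\]
(this is $k\wedge Q$ in \cite{CH2}), and we abbreviate
\[
F(k)=2k^{\alt}\otimes\Id-2(k_{\bar J})^{\alt}\otimes\bar J+k\barwedge\Id-k_{\bar J}\barwedge\bar J .
\]
For $n\ge2$, the \textsf{Rho tensor} and the \textsf{c-projective Weyl curvature} are defined by
\begin{align}
P^{\bar D}&=\tfrac1{n+1}\Big(Ric+\tfrac1{n-1}\big(Ric^s-\bar J^*Ric^s\big)\Big),\notag\\
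W^{[\bar D]}&=R^{\bar D}+\tfrac12F(P^{\bar D}),\label{weyl}
\end{align}
where $Ric$ is the Ricci tensor of $\bar D$, see \cite{CEMN,CH2}.

Suppose that $\bar M$ is a projective special complex manifold with bundle $\pi:M\to\bar M$, and put $D=\nabla-\frac12J\nabla J$. Choose a principal connection whose horizontal distribution is $J$-invariant, and denote horizontal lifts by $\tilde X$. The \textsf{canonical} c-projective structure $\bar{\mathcal P}(\pi)$ of \cite{CH1} is the class of the connection $(X,Y)\mapsto\pi_*(D_{\tilde X}\tilde Y)$. We shall compute this class for every choice of the principal connection, so its independence of the choice need not be quoted.

\section{Realization of c-projective structures by means of a flat connection}

\subsection{$\dim\bar M\ge4$ case}\label{construction}

Let $(\bar M,\bar J,\mathcal P)$ be a complex manifold of dimension $2n\ge4$ with a c-projective structure, and let $\pi_S:S\to\bar M$ be a principal $S^1$-bundle with a real-valued connection form $\eta$. Take local sections $\sigma_\alpha$ over an open covering $\{\bar U_\alpha\}$, and write $\sigma_\beta=\sigma_\alpha e^{if_{\alpha\beta}}$ and $\gamma_2^\alpha=\sigma_\alpha^*\eta$. The following is \cite[Definition 3.1]{CH2}, with the same numbering of the conditions.

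\begin{definition}\label{pscb}
The bundle $(S,\eta)$ is of \textsf{PSCB type} if each $\bar U_\alpha$ carries a $(1,2)$-tensor $\bar B^\alpha$ and a $(0,2)$-tensor $\bar c^\alpha$ with these properties:
\begin{itemize}
\item[(1)] $\bar B^\alpha_XY=\bar B^\alpha_YX$ and $\bar B^\alpha_X\bar J=-\bar J\bar B^\alpha_X$;
\item[(2)] $\bar B^\beta=e^{-2f_{\alpha\beta}\bar J}\bar B^\alpha$;
\item[(3)] $\bar c^\alpha$ is symmetric and $\bar J^*\bar c^\alpha=-\bar c^\alpha$;
\item[(4)] $\bar c^\beta+i\bar c^\beta_{\bar J}=e^{-2if_{\alpha\beta}}(\bar c^\alpha+i\bar c^\alpha_{\bar J})$;
\item[(5)] with $\bar{\mathcal B}(X,Y)=\Tr(\bar B^\alpha_X\bar B^\alpha_Y)$,
\[
W^{\mathcal P}=-\tfrac14\bar B^\alpha\wedge\bar B^\alpha
+\tfrac1{8(n+1)}\big(-2\bar{\mathcal B}_{\bar J}\otimes\bar J+\bar{\mathcal B}\barwedge\Id-\bar{\mathcal B}_{\bar J}\barwedge\bar J\big);
\]
\item[(6)] for some $\bar D\in\mathcal P$, with $\bar a=\frac1{8(n+1)}\bar{\mathcal B}-\frac12P^{\bar D}$,
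\begin{itemize}
\item[(6-1)] $d\eta=2\pi_S^*(\bar a_{\bar J})^{\alt}$,
\item[(6-2)] $d^{\bar D}\bar a=-\frac14\bar c^\alpha\wedge\bar B^\alpha$,
\item[(6-3)] $d^{\bar D}\bar B^\alpha=-2\gamma_2^\alpha\wedge\bar J\bar B^\alpha+\bar c^\alpha\barwedge\Id+\bar c^\alpha_{\bar J}\barwedge\bar J$,
\item[(6-4)] $\bar a\wedge\bar B^\alpha+d^{\bar D}\bar c^\alpha=2\gamma_2^\alpha\wedge\bar c^\alpha_{\bar J}$.
\end{itemize}
\end{itemize}
\end{definition}

Fix such data. We first put the conditions into complex notation, omitting the index $\alpha$ where possible. By (1) and (2), the symmetric tensor $\bar{\mathcal B}$ is globally defined. It is $\bar J$-invariant because $\bar B_{\bar JX}=\bar B_X\bar J=-\bar J\bar B_X$. So the bracket in (5) equals $F(\bar{\mathcal B})$, and by \eqref{weyl} condition (5) says that
\begin{equation}\label{curv}
R^{\bar D}=-\tfrac14\bar B\wedge\bar B+F(\bar a).
\end{equation}
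Set
\[
a=\bar a-i\bar a_{\bar J},\qquad c=\bar c+i\bar c_{\bar J},\qquad \iota_X:\C\to T\bar M,\quad z\mapsto zX .
\]
The maps $a_X$, $\iota_X$ are complex linear and $\bar B_X$, $c_X$ are antilinear. The form $a\wedge\iota$ is the scalar two-form $2\bar a^{\alt}-2i(\bar a_{\bar J})^{\alt}$, and
\[
F(\bar a)=(a\wedge\iota)\,\Id-\iota\wedge a .
\]
In particular, the trace of \eqref{curv} is $\Tr R^{\bar D}=(2n+2)\re(a\wedge\iota)$.

Choose a section $\nu$ of $\Lambda^{2n}_{\R}T\bar M$ without zeros, and define a real one-form $\gamma_1$ by $\bar D\nu=-(2n+2)\gamma_1\otimes\nu$. (A volume form serves the same purpose in \cite{CH2}.) Since $\Lambda^{2n}_{\R}T\bar M$ has curvature $\Tr R^{\bar D}$, we get $d\gamma_1=-\re(a\wedge\iota)$, while (6-1) says that $d\gamma_2=-\im(a\wedge\iota)$. With $\gamma=\gamma_1+i\gamma_2$, this is the first of the equations
\begin{align}
\mathcal E_1&:=d\gamma+a\wedge\iota=0,\label{e1}\\
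\mathcal E_2&:=R^{\bar D}+d\gamma+\iota\wedge a+\tfrac14\bar B\wedge\bar B=0,\label{e2}\\
\mathcal E_3&:=d^{\bar D}a+\tfrac14c\wedge\bar B=0,\label{e3}\\
\mathcal E_4&:=d^{\bar D}\bar B+2i\gamma_2\wedge\bar B+\iota\wedge c=0,\label{e4}\\
\mathcal E_5&:=d^{\bar D}c+2i\gamma_2\wedge c+a\wedge\bar B=0.\label{e5}
\end{align}
Equation \eqref{e2} is \eqref{curv} combined with \eqref{e1}, and \eqref{e4} is (6-3). The real parts of \eqref{e3} and \eqref{e5} are (6-2) and (6-4). This suffices, because the values of $\mathcal E_3$ and $\mathcal E_5$ are complex linear and antilinear covectors respectively, and these are determined by their real parts.

We now construct the flat bundle. Give $L=S\times_{S^1}\C$ the connection $D^L\sigma_\alpha=\gamma^\alpha\otimes\sigma_\alpha$, which is the one induced by $\eta$ plus the global form $\gamma_1$. Put
\[
E=(T\bar M\oplus\C)\otimes_\C L,\qquad
N=\begin{pmatrix}0&\iota\\ a&0\end{pmatrix},\qquad
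K^\alpha=\begin{pmatrix}\bar B^\alpha&0\\ c^\alpha&0\end{pmatrix}.
\]
The form $N$ is global and has complex linear values, so it acts on $E$. The values of $K^\alpha$ are antilinear, and (2) and (4) give
\[
K^\alpha_X(e^{if_{\alpha\beta}}v)\otimes\sigma_\alpha=(K^\beta_Xv)\otimes\sigma_\beta .
\]
Hence $K_X(v\otimes\sigma_\alpha):=(K^\alpha_Xv)\otimes\sigma_\alpha$ is well defined on $E$. Let $D^0$ be the tensor product of the connections $\bar D\oplus d$ and $D^L$, and define a connection on the real vector bundle $E$ by
\[
\nabla^E=D^0+N+\tfrac i2K .
\]

\begin{lemma}\label{flat}
The connection $\nabla^E$ is flat.
\end{lemma}

\begin{proof}
In the frame $\sigma_\alpha$ we have $\nabla^E=(\bar D\oplus d)+\Gamma$ with $\Gamma=\gamma+N+\frac i2K$, so the curvature is $R^E=(R^{\bar D}\oplus0)+d^{\bar D}\Gamma+\Gamma\wedge\Gamma$. As $N$ commutes and $K$ anti-commutes with $i$,
\[
\Gamma\wedge\Gamma=N\wedge N+\tfrac14K\wedge K+\tfrac i2\big(2i\gamma_2\wedge K+N\wedge K+K\wedge N\big).
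\]
Multiplying the matrices, we obtain
\begin{equation}\label{matrix}
R^E=\begin{pmatrix}\mathcal E_2&d^{\bar D}\iota\\ \mathcal E_3&\mathcal E_1\end{pmatrix}
+\frac i2\begin{pmatrix}\mathcal E_4&\bar B\wedge\iota\\ \mathcal E_5&c\wedge\iota\end{pmatrix}.
\end{equation}
Here $d^{\bar D}\iota=0$ because $\bar D$ is torsion-free, and $\bar B\wedge\iota=0$, $c\wedge\iota=0$ because $\bar B$ and $c$ are symmetric by (1) and (3). The other entries vanish by \eqref{e1}--\eqref{e5}.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.10]{CH2}}]\label{main}
Let $(S,\eta)$ be an $S^1$-bundle of PSCB type over $(\bar M,\bar J,\mathcal P)$, where $\dim\bar M\ge4$. Then the principal $\C^*$-bundle $\pi:M=S\times\R^{>0}\to\bar M$ carries a conical special complex structure $(J,\nabla,\xi)$ which makes $(\bar M,\bar J)$ a projective special complex manifold with $\bar{\mathcal P}(\pi)=\mathcal P$.
\end{theorem}

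\begin{proof}
Identify $M$ with the complement of the zero section in $L$. We pull back $L$, $E$ and their connections to $M$ without changing the notation for the connections. Let $s$ be the tautological section of $\pi^*L$. Locally $s=w\sigma_\alpha$, where $w$ is the fibre coordinate, so $D^Ls=\omega\otimes s$ with the principal connection form $\omega=dw/w+\pi^*\gamma^\alpha$.

Consider the section $e=(0,1)\otimes s$ of $\pi^*E$. Since $K$ annihilates $e$ and $ie$,
\begin{equation}\label{solder}
\nabla^Ee=\vartheta,\qquad\nabla^E(ie)=i\vartheta,\qquad\text{where}\quad
\vartheta(U)=(\pi_*U,\omega(U))\otimes s .
\end{equation}
The map $\vartheta:TM\to\pi^*E$ is an isomorphism, as $\omega$ is a connection form. Let $J$, $\nabla$ and $\xi$ correspond under $\vartheta$ to $i$, $\nabla^E$ and $e$. Then $\nabla$ is flat by Lemma \ref{flat}, and \eqref{solder} becomes \eqref{euler}. By Lemma \ref{criterion}, $(M,J,\nabla,\xi)$ is a conical special complex manifold, and $\xi$, $J\xi$ preserve $J$. The formula for $\vartheta$ shows that $\pi$ is holomorphic and that $\xi$, $J\xi$ are the fundamental vector fields of $1$, $i$. Thus $\bar M$ is a projective special complex manifold.

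It remains to find $\bar{\mathcal P}(\pi)$. Under $\vartheta$, the tensor $\nabla J$ corresponds to $[\frac i2K,i]=K$, so $D=\nabla-\frac12J\nabla J$ corresponds to $D^0+N$. Any principal connection has the form $\omega-\pi^*\beta$ for a complex-valued one-form $\beta$. Its horizontal lifts are given by $\vartheta(\tilde Y)=(Y,\beta(Y))\otimes s$, so its horizontal distribution is $J$-invariant exactly when $\beta$ is complex linear. Applying $(D^0+N)_{\tilde X}$ and taking the first component, we get
\[
\pi_*(D_{\tilde X}\tilde Y)=\bar D_XY+\beta(X)Y+\beta(Y)X .
\]
By \eqref{change}, $\bar{\mathcal P}(\pi)=[\bar D]=\mathcal P$.
\end{proof}

\begin{remark}
For $\beta=0$ and $w=re^{i\theta}$, the proof gives
\begin{align*}
\vartheta(D_{\tilde X}\tilde Y)&=\big(\bar D_XY,\,a(X,Y)\big)\otimes s,\\
\vartheta\big((\nabla_{\tilde X}J)\tilde Y\big)&=e^{-2i\theta}\big(\bar B_XY,\,c(X,Y)\big)\otimes s .
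\end{align*}
These are the formulas by which $D$ and $A=\nabla J$ are defined in \cite{CH2}. So the data $\bar a$, $\bar B^\alpha$, $\bar c^\alpha$ are realized in the same way as there.
\end{remark}

\subsection{$\dim\bar M=2$ case}

For $n=1$ the Rho tensor is not defined. In \cite[Definition 3.17]{CH2}, the tensor $\bar a$ is therefore part of the data, and \eqref{curv} takes the place of (5). The case $n=1$ of the next statement is \cite[Theorem 3.18]{CH2}.

\begin{theorem}\label{surface}
Let $\bar D$ be a torsion-free complex connection and $\bar a$ a $(0,2)$-tensor on a complex manifold $\bar M$ of dimension $2n\ge2$. If $(S,\eta)$, $\bar B^\alpha$ and $\bar c^\alpha$ satisfy \textup{(1)--(4)}, \eqref{curv} and \textup{(6-1)--(6-4)}, then the conclusion of Theorem \ref{main} holds with $\mathcal P=[\bar D]$.
\end{theorem}

\begin{proof}
After \eqref{curv}, Section \ref{construction} uses neither $n\ge2$ nor the formula for $\bar a$.
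\end{proof}

\subsection{The K\"ahler case}

A K\"ahler metric on the base induces a metric on $E$. This yields the existence part of \cite[Theorem 7.6]{M}, in the form given in \cite[Corollary 3.22]{CH2}.

\begin{corollary}\label{kaehler}
Let $(\bar M,\bar J,\bar g)$ be a K\"ahler manifold with Levi-Civita connection $\bar D$. Suppose that $\bar g(\bar B^\alpha_XY,Z)$ is totally symmetric and that \textup{(1)}, \textup{(2)}, \eqref{curv}, \textup{(6-1)} and \textup{(6-3)} hold with $\bar a=\bar g$ and $\bar c^\alpha=0$. Then Theorem \ref{surface} applies, and
\[
g=r^2\pi^*\bar g-r^2\eta\otimes\eta-dr\otimes dr
\]
is a conical special K\"ahler metric on $M$: it is Hermitian, its Levi-Civita connection is $D$, we have $D\xi=\Id$, and its K\"ahler form is $\nabla$-parallel.
\end{corollary}

\begin{proof}
Condition (6-2) holds since $\bar D\bar g=0$, and (6-4) holds by total symmetry. Take $\nu$ parallel, so that $\gamma_1=0$. Let $h$ be the Hermitian metric on $E$ for which $(Z,z)\otimes\sigma_\alpha$ has square norm $\bar g(Z,Z)-|z|^2$. Then $g=\vartheta^*h$. We have $D^0h=0$ and $N_X$ is skew-symmetric, so the torsion-free connection $D$ preserves $g$. Also $D\xi=\Id$, since $Ke=0$. Finally, $iK_X$ is symmetric and antilinear, hence skew with respect to $h(\,\cdot\,,i\,\cdot\,)$. So this form is $\nabla^E$-parallel.
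\end{proof}

\section{An application to the conditions of PSCB type}

For $\bar B^\alpha=0$, condition (6-2) is the vanishing of the Cotton--York tensor $d^{\bar D}P^{\bar D}$. It is well known that this follows from $W^{\mathcal P}=0$ and the Bianchi identity if $n\ge3$, a fact used in \cite[Corollary 3.12]{CH2}. Formula \eqref{matrix} extends that argument to arbitrary $\bar B^\alpha$.

\begin{proposition}\label{redundant}
In Definition \ref{pscb}, assume \textup{(1)--(5)}, \textup{(6-1)} and \textup{(6-3)}. Then \textup{(6-4)} holds. If $\dim\bar M\ge6$, then \textup{(6-2)} holds as well.
\end{proposition}

\begin{proof}
Conditions (6-2) and (6-4) were used only to obtain $\mathcal E_3=0$ and $\mathcal E_5=0$. So $\nabla^E$ is still defined, and \eqref{matrix} reads
\[
R^E=\begin{pmatrix}0&0\\ \rho&0\end{pmatrix},\qquad\rho=\mathcal E_3+\tfrac i2\mathcal E_5 .
\]
The upper right entry of $\Gamma$ is $\iota$. Hence the diagonal entries of the Bianchi identity $d^{\bar D}R^E+\Gamma\wedge R^E-R^E\wedge\Gamma=0$ give
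\begin{align}
\rho(X,Y,V)Z+\rho(Y,Z,V)X+\rho(Z,X,V)Y&=0,\label{b1}\\
\rho(X,Y,Z)+\rho(Y,Z,X)+\rho(Z,X,Y)&=0.\label{b2}
\end{align}
If $n\ge3$, choose $Z$ outside the complex span of $X$ and $Y$. Then \eqref{b1} gives $\rho=0$. So the linear part $\mathcal E_3$ and the antilinear part $\frac i2\mathcal E_5$ both vanish.

If $n=2$, take $X$, $Z$ linearly independent over $\C$ and $Y=iX$. The coefficient of $X$ in \eqref{b1} gives $\rho(iX,Z,V)=i\rho(X,Z,V)$. By continuity and skew-symmetry, $\rho$ is complex linear in its first two arguments. By \eqref{b2} it is then complex linear in the third, so $\mathcal E_5=0$.
\end{proof}

In dimension four, (6-2) does not follow from the other conditions.

\begin{example}
On $\C^2$, let $\bar D_XY=dY(X)+(0,z_2^2X_1Y_1)$, where $X_1$, $Y_1$ are the first complex components of $X$, $Y$. Then
\[
R^{\bar D}=-\iota\wedge a\qquad\text{with}\quad a=-2z_2\,dz_1\otimes dz_1 .
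\]
Hence $P^{\bar D}=Ric=-2\re a$, and $W^{[\bar D]}=0$ because $a\wedge\iota=0$. Take $\bar B=0$, $\bar c=0$ and the trivial $S^1$-bundle with its trivial connection. Then $\bar a=\re a$, and all conditions other than (6-2) hold. Since $dz_1$ is parallel, $d^{\bar D}a=-2(dz_2\wedge dz_1)\otimes dz_1\ne0$, so (6-2) fails.
\end{example}

\end{document}
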